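\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\trunc}{\tau_{1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coim}{coim}
\newcommand{\TwoKer}{2\text{-}\mathrm{Ker}}
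\newcommand{\TwoCok}{2\text{-}\mathrm{Cok}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\DPN}{\textup{(DPN)}}
\newcommand{\NEC}{\textup{(NEC)}}

\begin{document}

\title{The two-categorical Snake Lemma from the kernels of a composite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Snake Lemma in a 2-di-exact 2-category, a theorem of Caviglia, Mesiti and Van der Linden. The proof rests on one lemma, a four-term exact sequence for the kernels of a composite. Applied to three composites found in the ladder, this lemma and its dual yield the whole snake sequence. Neither the Pure Snake Lemma nor a reduction to short exact rows is needed. The argument takes place in the 1-truncation, and so also shortens the proof for di-exact categories. We recover the 2-naturality of the connecting 1-cell, together with its coherence, and we close by deriving the non-self-dual version of the theorem from the same lemma.
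\end{abstract}

\maketitle

\section{Introduction}

The Snake Lemma joins the kernels and the cokernels of the three verticals of a ladder with exact rows into one exact sequence. Peschke and Van der Linden \cite[Theorem~2.2.2 and Corollary~2.2.4]{PVdL} proved that it holds, for normal verticals, in any \emph{di-exact} category: a pointed category with kernels and cokernels, in which a kernel followed by a cokernel is always a cokernel followed by a kernel. Caviglia, Mesiti and Van der Linden extended this to 2-di-exact 2-categories, and showed that the connecting 1-cell is 2-natural \cite[Theorems~6.9 and~7.10]{CMV}. The difficulty in both settings is that little is available. Kernels need not compose, nor need cokernels, and no axiom makes cokernels stable under pullback.

The two proofs follow the same plan. One first establishes the Pure Snake Lemma, by way of homological self-duality. For a ladder with short exact rows, the connecting morphism is assembled from three applications of that lemma, one of which requires showing beforehand that two further rows, built on the images of the verticals, are short exact. Exactness at the outer positions has its own argument. Finally, general rows are reduced to short exact ones, which in \cite{CMV} takes a fourth application of the Pure Snake Lemma and its dual.

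This paper replaces all of those steps with a single lemma on the kernels of a composite \(vu\). The lemma asks only that \(vu\) be a cokernel followed by a monomorphism, and this monomorphism need not be a kernel. In that generality it applies directly to the given ladder.

Several ingredients come from earlier work. For abelian groups our lemma is the first half of the classical kernel--cokernel sequence of a composite; see for instance \cite[Corollary~2]{Lem}. B\"uhler deduces the Snake Lemma for weakly idempotent complete exact categories from that sequence, by an argument he attributes to K\"unzer \cite[Proposition~8.11 and Corollary~8.13]{Bue}, and Henrard and van Roosmalen follow him for one-sided exact categories \cite[Section~5]{HvR}. Those arguments use additive structure and pushouts or pullbacks, which we do not assume. We work instead at the image of the middle vertical, as do \cite{PVdL} and \cite{CMV}, and we arrive at the same connecting morphism; in an abelian category, its image is the object of Lambek's isomorphism for two adjacent squares \cite{Lam}. The passage from dimension two to dimension one by truncation is due to \cite[Section~1]{CJMR} and \cite[Remark~6.25]{CMV}. That remark leaves the one-dimensional theorem to \cite{PVdL}, and points out that truncation forgets the 2-cells of naturality. Our contribution is the shorter one-dimensional argument, together with a way of recovering those 2-cells.

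\subsection{Main results}

Section~\ref{S:Prelim} collects the definitions and some elementary facts, with proofs; no result of \cite{CMV} or \cite{PVdL} is assumed. Section~\ref{S:Composite} proves the lemma on composites (Lemma~\ref{L:Composite}), and Section~\ref{S:Snake} deduces the Snake Lemma (Theorem~\ref{T:Snake}). Section~\ref{S:Nat} proves its naturality in the form stated in \cite{CMV} (Theorem~\ref{T:Nat}).

The remaining results are supplements. The 2-cells of naturality may be chosen coherently, because the theorem applies to a 2-category of pseudofunctors (Corollary~\ref{C:Coherent}). In Section~\ref{S:NSD}, the lemma on composites also gives the non-self-dual Snake Lemma of \cite[Section~9]{CMV}, without the bipullback argument used there.

\section{Preliminaries}\label{S:Prelim}

\subsection{2-di-exact 2-categories}

We use the terminology of \cite{CMV}. An object \(0\) of a 2-category \(\LL\) is a \emph{bizero object} when all hom-categories \(\LL(A,0)\) and \(\LL(0,A)\) are equivalent to the terminal category. A 1-cell is \emph{null} when it factors through \(0\), and we write \(f\cong0\) when \(f\) is isomorphic to a null 1-cell. The bizero object is \emph{strong} when there is exactly one 2-cell between any two parallel null 1-cells.

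A \emph{2-kernel} of \(f\colon A\to B\) is a 1-cell \(k\colon\TwoKer(f)\to A\) such that \(fk\cong0\), every \(x\) with \(fx\cong0\) is isomorphic to some \(ky\), and composition with \(k\) is fully faithful on hom-categories. \emph{2-cokernels} are dual. A 1-cell is \emph{normal} when it is isomorphic to a 2-cokernel followed by a 2-kernel, and \emph{antinormal} when it is isomorphic to a 2-kernel followed by a 2-cokernel. A composable pair \((u,v)\) is \emph{2-exact} when both 1-cells are normal and the second factor in the normal factorisation of \(u\) is a 2-kernel of \(v\). A sequence is 2-exact when each of its consecutive pairs is.

\begin{definition}
A 2-category is \emph{2-z-exact} when it has a strong bizero object, all 2-kernels and all 2-cokernels. It is \emph{2-di-exact} when, in addition, all its antinormal 1-cells are normal.
\end{definition}

For ordinary categories, viewed as locally discrete 2-categories, we drop the prefix ``2-''. Kernels are then also called \emph{normal monomorphisms}, and cokernels \emph{normal epimorphisms}.

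\subsection{The 1-truncation}

The category \(\trunc\LL\) has the objects of \(\LL\), and its morphisms are the isomorphism classes \([f]\) of 1-cells.

\begin{lemma}[{\cite{CJMR,CMV}}]\label{L:Trunc}
If \(\LL\) is 2-z-exact, then \(\trunc\LL\) is z-exact, and \(k\) is a 2-kernel of \(f\) if and only if \([k]\) is a kernel of \([f]\); dually for 2-cokernels. Hence normality, antinormality and exactness mean the same in \(\LL\) as in \(\trunc\LL\), and \(\LL\) is 2-di-exact if and only if \(\trunc\LL\) is di-exact.
\end{lemma}

\begin{proof}
The object \(0\) is a zero object of \(\trunc\LL\), and \([f]=0\) means \(f\cong0\). Let \(k\) be a 2-kernel of \(f\). Since fully faithful functors lift isomorphisms, \([k]\) is a monomorphism, so it is a kernel of \([f]\). If \([k']\) is another kernel, then \(k'\cong ku\) with \([u]\) invertible, that is, with \(u\) an equivalence. So composition with \(k'\) is fully faithful too, and \(k'\) is a 2-kernel of \(f\). The remaining notions are defined from 2-kernels, 2-cokernels and composites up to isomorphism.
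\end{proof}

\subsection{Kernels and cokernels in dimension one}

We write \(\ker(u)\) and \(\coker(u)\) for the kernel and the cokernel of \(u\), and \(\Ker(u)\) and \(\Cok(u)\) for the corresponding objects.

\begin{lemma}\label{L:Basic}
In a z-exact category, the following statements and their duals hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A normal monomorphism is a kernel of its cokernel. If \(n\) is a monomorphism, then \(\ker(nu)=\ker(u)\).
\item If \(n\) is a monomorphism and \(nu=\ker(w)\), then \(u=\ker(wn)\).
\item If \(i=\ker(w)\), then the restriction \(i'\colon\Ker(vi)\to\Ker(v)\) of \(i\) is a kernel of \(w\ker(v)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If \(i=\ker(w)\), then \(w\) factors through \(\coker(i)\), so whatever \(\coker(i)\) annihilates factors through \(i\). Moreover, \(nux=0\) if and only if \(ux=0\).

(ii) The morphism \(u\) is monic and \(wnu=0\). If \(wnx=0\), then \(nx=nuy\) for some \(y\), whence \(x=uy\).

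(iii) Since \(\ker(v)\,i'=i\ker(vi)\), the morphism \(i'\) is monic and annihilated by \(w\ker(v)\). If \(w\ker(v)\,x=0\), then \(\ker(v)\,x=iy\) for some \(y\). As \(viy=0\), we have \(y=\ker(vi)\,y'\) for some \(y'\), whence \(x=i'y'\).
\end{proof}

We use (i) without further mention. It shows that if \(u=np\), with \(p\) a normal epimorphism and \(n\) a monomorphism, then \(p=\coker(\ker(u))\); and if \(n\) is normal, then also \(n=\ker(\coker(u))\). The factorisation of a normal morphism \(u\) is thus unique up to a unique isomorphism, and we write it \(u=\im(u)\coim(u)\). The exactness condition \(\im(u)=\ker(v)\) is equivalent to \(\coker(u)=\coim(v)\), so that it is self-dual.

Exact sequences may be \emph{spliced}. If \(\cdots\to U\xrightarrow{x}H\to0\) and \(0\to H\xrightarrow{y}V\to\cdots\) are exact, then so is \(\cdots\to U\xrightarrow{yx}V\to\cdots\), because \(yx\) is normal with coimage \(x\) and image \(y\).

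\section{The kernels of a composite}\label{S:Composite}

\begin{lemma}\label{L:Composite}
In a di-exact category, let \(u\colon U\to V\) be normal, and let \(v\colon V\to W\) be such that \(vu\) is a normal epimorphism followed by a monomorphism. Then the sequence
\[
0\longrightarrow\Ker(u)\longrightarrow\Ker(vu)\xrightarrow{\ \ov{u}\ }\Ker(v)\xrightarrow{\ w\ }\Cok(u)
\]
is exact, where \(\ov{u}\) is the restriction of \(u\) and \(w=\coker(u)\ker(v)\). In particular, if \(u\) is a normal epimorphism, then so is \(\ov{u}\).
\end{lemma}

\begin{proof}
Put \(p=\coim(u)\), \(i=\im(u)\) and \(k=\ker(vu)\). By hypothesis, \(vu=n\coker(k)\) with \(n\) monic. Since \(\ker(p)=\ker(u)\) factors through \(k\), we have \(\coker(k)=p'p\) for some \(p'\). Cancelling \(p\) gives \(vi=np'\), and the dual of Lemma~\ref{L:Basic}(ii) gives \(p'=\coker(pk)\).

The morphism \(pk\) is antinormal, hence normal, and its image is \(\ker(p')=\ker(vi)\). So \(pk=\ker(vi)\,p''\) with \(p''\) a normal epimorphism. It follows that \(\ov{u}=i'p''\), where \(i'\colon\Ker(vi)\to\Ker(v)\) is the restriction of \(i\); and \(i'=\ker(w)\) by Lemma~\ref{L:Basic}(iii). Thus \(\ov{u}\) is normal with image \(\ker(w)\), while \(w\) is normal because it is antinormal.

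Finally, by Lemma~\ref{L:Basic}(ii), the inclusion \(\Ker(u)\to\Ker(vu)\) is a kernel of \(uk=\ker(v)\,\ov{u}\), hence of \(\ov{u}\).
\end{proof}

\section{The Snake Lemma in 2-di-exact 2-categories}\label{S:Snake}

\subsection{The statement}

A \emph{ladder} is a diagram
\begin{equation}\label{E:Ladder}
\begin{tikzcd}
& A \ar[r,"a"] \ar[d,"f"'] & B \ar[r,"b"] \ar[d,"g"] & C \ar[r] \ar[d,"h"] & 0\\
0 \ar[r] & X \ar[r,"c"'] & Y \ar[r,"d"'] & Z
\end{tikzcd}
\end{equation}
together with invertible 2-cells \(ga\cong cf\) and \(hb\cong dg\).

\begin{theorem}[The Snake Lemma, {\cite[Theorem~6.9]{CMV}}]\label{T:Snake}
Let \eqref{E:Ladder} be a ladder in a 2-di-exact 2-category \(\LL\), with 2-exact rows and with \(f\), \(g\) and \(h\) normal. Then there is a 1-cell \(\partial\) which, together with the 1-cells induced by \(a\), \(b\), \(c\) and \(d\), forms a 2-exact sequence
\begin{equation}\label{E:Snake}
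\begin{tikzcd}[column sep=1.6em]
\TwoKer(f) \ar[r,"\ov{a}"] & \TwoKer(g) \ar[r,"\ov{b}"] & \TwoKer(h) \ar[r,"\partial"] &
\TwoCok(f) \ar[r,"\un{c}"] & \TwoCok(g) \ar[r,"\un{d}"] & \TwoCok(h).
\end{tikzcd}
\end{equation}
If \(a\) is a 2-kernel of \(b\), then \(\ov{a}\) is a 2-kernel of \(\ov{b}\). If \(d\) is a 2-cokernel of \(c\), then \(\un{d}\) is a 2-cokernel of \(\un{c}\).
\end{theorem}

By Lemma~\ref{L:Trunc}, the hypotheses and the conclusions can all be read in the di-exact category \(\trunc\LL\), where we work for the rest of this section. There the ladder commutes, and exactness of its rows says that \(a\) and \(d\) are normal, \(b=\coker(a)\) and \(c=\ker(d)\).

\subsection{The middle row}\label{SS:Middle}

Write \(g=me\) with \(e=\coim(g)\) and \(m=\im(g)\), and put
\[
j=\ker(dm),\qquad q=\coker(ea).
\]
These form a new row between the two given ones:
\begin{equation}\label{E:Middle}
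\begin{tikzcd}
A \ar[r,"a"] \ar[d,"s"'] & B \ar[r,"b"] \ar[d,"e"] & C \ar[d,"r"]\\
J \ar[r,"j"] \ar[d,"l"'] & I \ar[r,"q"] \ar[d,"m"] & Q \ar[d,"t"]\\
X \ar[r,"c"'] & Y \ar[r,"d"'] & Z.
\end{tikzcd}
\end{equation}
The morphisms \(s\) and \(t\) making their squares commute exist because \((dm)(ea)=hba=0\). The morphism \(r\) exists because \(qea=0\), and \(l\) because \(dmj=0\). From \(trb=dme=hb\) we get \(tr=h\), and dually \(ls=f\). Since \(e\) is a cokernel of \(\ker(g)\), the dual of Lemma~\ref{L:Basic}(iii) gives
\begin{equation}\label{E:r}
r=\coker\bigl(b\ker(g)\bigr).
\end{equation}
The construction is self-dual: reversing the arrows turns \eqref{E:Middle} through half a turn.

We shall apply Lemma~\ref{L:Composite} to the composites \(ga\), \(tr\) and \(tq\). The first two give half of the snake sequence, and the third joins this half to its dual.

\begin{proposition}\label{P:Halves}
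Let \(\ov{r}\) and \(\un{l}\) be induced by \(r\) and \(l\). The sequences
\begin{gather}
0\to\Ker(a)\to\Ker(f)\xrightarrow{\ov{a}}\Ker(g)\xrightarrow{\ov{b}}\Ker(h)\xrightarrow{\ov{r}}\Ker(t)\to0,\label{E:Top}\\
0\to\Cok(s)\xrightarrow{\un{l}}\Cok(f)\xrightarrow{\un{c}}\Cok(g)\xrightarrow{\un{d}}\Cok(h)\to\Cok(d)\to0\label{E:Bottom}
\end{gather}
are exact.
\end{proposition}

\begin{proof}
The composite \(ga=cf\) is \(\coim(f)\) followed by a monomorphism, and its kernel is \(\ker(f)\). Lemma~\ref{L:Composite} for the pair \((a,g)\) therefore makes
\[
0\to\Ker(a)\to\Ker(f)\xrightarrow{\ov{a}}\Ker(g)\xrightarrow{b\ker(g)}C
\]
exact. By \eqref{E:r}, the image of its last morphism is \(\ker(r)\), so the sequence stays exact when we replace its end with \(\Ker(g)\to\Ker(r)\to0\).

Since \(r\) is a normal epimorphism and \(tr=h\) is normal, Lemma~\ref{L:Composite} for the pair \((r,t)\) makes
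\[
0\to\Ker(r)\to\Ker(h)\xrightarrow{\ov{r}}\Ker(t)\to0
\]
exact. Splice the two sequences. The resulting morphism \(\Ker(g)\to\Ker(h)\) is the restriction of \(b\), so we obtain \eqref{E:Top}. The sequence \eqref{E:Bottom} is its dual.
\end{proof}

\begin{proposition}\label{P:Join}
There is a unique isomorphism \(z\colon\Cok(s)\to\Ker(t)\) with \(\ker(t)\,z\coker(s)=qj\).
\end{proposition}

\begin{proof}
We have \(tq=dm=\im(d)\,(\coim(d)\,m)\). The factor in brackets is antinormal, hence normal, so \(tq\) is a normal epimorphism followed by a monomorphism. By Lemma~\ref{L:Composite} for the pair \((q,t)\), the restriction \(\ov{q}\colon J\to\Ker(t)\) is a normal epimorphism. Thus \(qj=\ker(t)\,\ov{q}\) is normal with image \(\ker(t)\). Dually, its coimage is \(\coker(s)\). The uniqueness of normal factorisations provides \(z\).
\end{proof}

\subsection{The connecting 1-cell}

We define \(\partial\) to be a 1-cell representing the composite
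\[
\Ker(h)\xrightarrow{\ \ov{r}\ }\Ker(t)\xrightarrow{\ z^{-1}\ }\Cok(s)\xrightarrow{\ \un{l}\ }\Cok(f).
\]

\begin{proof}[Proof of Theorem~\ref{T:Snake}]
Splicing \eqref{E:Top} and \eqref{E:Bottom} along \(z^{-1}\) shows that \eqref{E:Snake} is exact, the normality of its five morphisms included. If \(a=\ker(b)\), then \(\Ker(a)=0\), and \eqref{E:Top} gives \(\ov{a}=\im(\ov{a})=\ker(\ov{b})\). The last assertion is dual.
\end{proof}

\begin{remark}
Up to an invertible 2-cell, \(\partial\) is the connecting 1-cell of \cite[Section~6]{CMV}. The three comparisons constructed there are the isomorphism \(\Cok(\ov{b})\to\Ker(t)\) induced by \(\ov{r}\), the isomorphism \(z\), and the isomorphism \(\Cok(s)\to\Ker(\un{c})\) induced by \(\un{l}\).
\end{remark}

\section{Naturality}\label{S:Nat}

\subsection{Morphisms of ladders}

A \emph{morphism of ladders} \(p\), from \eqref{E:Ladder} to a second ladder written with primes, consists of 1-cells \(p_A\colon A\to A'\), \dots, \(p_Z\colon Z\to Z'\) and of invertible 2-cells in the seven squares they form, compatible with the 2-cells of the two ladders. The next theorem does not need this compatibility.

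\begin{theorem}[{\cite[Theorem~7.10]{CMV}}]\label{T:Nat}
A morphism \(p\) between ladders as in Theorem~\ref{T:Snake} induces 1-cells \(\ov{p}_A\), \(\ov{p}_B\), \(\ov{p}_C\), \(\un{p}_X\), \(\un{p}_Y\), \(\un{p}_Z\) between the terms of their snake sequences, and the five resulting squares commute up to invertible 2-cells. In particular, \(\un{p}_X\,\partial\cong\partial'\,\ov{p}_C\).
\end{theorem}

\begin{proof}
Work in \(\trunc\LL\), and call an arrow of the construction \emph{natural} when it forms a commutative square with its primed counterpart and the morphisms induced by \(p\). The seven arrows of the ladder are natural. If an arrow is natural, then \(p\) induces morphisms on its kernel and its cokernel, for which these are natural. Composites and inverses of natural arrows are natural. If \(n\) and \(nx\) are natural and \(n'\) is monic, then \(x\) is natural; and dually.

Every arrow of Section~\ref{S:Snake} arises from the ladder by these operations. Indeed, \(e=\coker(\ker(g))\), \(j\) and \(q\) are kernels or cokernels, while \(m\), \(r\), \(s\), \(t\), \(l\), \(z\) and the overlined and underlined arrows are defined by factoring through kernels and cokernels.
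\end{proof}

\subsection{Coherence}

The 2-cells of Theorem~\ref{T:Nat} can be chosen compatibly with composition and with 2-cells between morphisms of ladders. To see this, we form a 2-category of diagrams before truncating. For a small 2-category \(\DD\), let \([\DD,\LL]\) be the 2-category of pseudofunctors, pseudonatural transformations and modifications. We use the standard fact that a 1-cell of \([\DD,\LL]\) is an equivalence as soon as all its components are \cite{JY}. The next proof spells out a case of the familiar pointwise computation of bilimits.

\begin{proposition}\label{P:Pointwise}
If \(\LL\) is 2-di-exact, then so is \([\DD,\LL]\). Its 2-kernels and 2-cokernels are computed pointwise, and normality and 2-exactness are pointwise properties.
\end{proposition}

\begin{proof}
Between parallel 1-cells of \(\LL\) that are isomorphic to null ones there is exactly one 2-cell, so any equation between such 2-cells holds. Hence the constant functor at \(0\) is a strong bizero object, and a transformation \(f\) satisfies \(f\cong0\) as soon as its components do.

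Given \(f\colon F\to G\), choose 2-kernels \(k_i\colon K(i)\to F(i)\) of its components. For \(x\colon i\to i'\) in \(\DD\) we have \(f_{i'}F(x)k_i\cong G(x)f_ik_i\cong0\), so we may choose \(K(x)\) and an invertible 2-cell \(k_x\colon F(x)k_i\cong k_{i'}K(x)\). As the \(k_i\) are fully faithful, the equations expressing the pseudonaturality of \(k\) define uniquely the action of \(K\) on 2-cells and its composition and unit constraints. After whiskering with the \(k_i\), the pseudofunctor axioms for \(K\) become those for \(F\), so they hold.

If \(fu\cong0\), choose invertible 2-cells \(\gamma_i\colon u_i\cong k_iv_i\). In the same way, the equations expressing that \(\gamma\) is a modification define the constraints \(v_x\), and \(v\) is pseudonatural because \(u\) is. A modification \(kv\Rightarrow kv'\) lifts uniquely componentwise, and the lift is a modification by faithfulness. So \(k\) is a 2-kernel of \(f\). The construction of 2-cokernels is dual.

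A 1-cell is normal precisely when the comparison from the 2-cokernel of its 2-kernel to the 2-kernel of its 2-cokernel is an equivalence. A pair \((u,v)\) of normal 1-cells is 2-exact precisely when \(vu=0\) and \(\coker(u)\ker(v)=0\) in the truncation. Both conditions are pointwise. Finally, an antinormal transformation has antinormal components, so it is normal.
\end{proof}

\begin{corollary}\label{C:Coherent}
Consider a ladder in \([\DD,\LL]\) whose value at each object of \(\DD\) satisfies the hypotheses of Theorem~\ref{T:Snake}. Then the terms of the snake sequences of those values extend to pseudofunctors \(\DD\to\LL\), and their 1-cells, \(\partial\) included, to pseudonatural transformations.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:Snake} in \([\DD,\LL]\). Evaluation at an object of \(\DD\) preserves 2-kernels and 2-cokernels, hence each step of the construction.
\end{proof}

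\section{The Snake Lemma without self-duality}\label{S:NSD}

\subsection{The two hypotheses}

Let \(k\) be a 2-kernel and \(p\) a 2-cokernel such that \(pk\) is defined. The \emph{dinversion} of the pair \((k,p)\) is the 2-kernel of \(p\) followed by the 2-cokernel of \(k\). Condition \DPN\ asks that \(pk\) be normal if and only if this dinversion is, and condition \NEC\ asks that 2-cokernels be closed under composition. By Lemma~\ref{L:Trunc}, both conditions pass to the truncation.

\begin{theorem}[{\cite[Section~9]{CMV}}]\label{T:NSD}
Theorem~\ref{T:Snake} remains true in a 2-z-exact 2-category that satisfies \DPN\ and either \NEC\ or its dual.
\end{theorem}

\begin{proof}
By duality we may assume \NEC. We work in the truncation, with the notation of Section~\ref{SS:Middle}, and begin with two observations.

First, if \(vx\) is normal and \(x\) is epic, then \(v\) is normal; and dually. Indeed, \(v\) is annihilated by \(\coker(vx)\), so \(v=\im(vx)\,y\) with \(yx=\coim(vx)\), and \(y\) is a normal epimorphism by the dual of Lemma~\ref{L:Basic}(ii).

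Second, the proof of Lemma~\ref{L:Composite} uses di-exactness only for the normality of \(pk\) and of \(w\). The dinversion of \((k,p)\) is \(\coker(k)\ker(p)=0\), and zero morphisms are normal, so \DPN\ makes \(pk\) normal. The lemma thus remains valid, except that \(w\) may fail to be normal. Hence the proof of Proposition~\ref{P:Halves} still yields \eqref{E:Top} if \(b\ker(g)\) is normal, and dually it yields \eqref{E:Bottom} if \(\coker(g)\,c\) is normal.

By \NEC, the composite \(hb=dme\) is normal. By the first observation, so are \(dm\) and \(\coim(d)\,m\). The latter is the dinversion of \((c,\coker(g))\), so \(\coker(g)\,c\) is normal and \eqref{E:Bottom} is exact.

Put \(S=\Ker(hb)=\Ker(dme)\). Lemma~\ref{L:Composite} for the pairs \((b,h)\) and \((e,dm)\) gives exact sequences
\[
0\to\Ker(b)\xrightarrow{k_1}S\xrightarrow{q_1}\Ker(h)\to0,\qquad
0\to\Ker(g)\xrightarrow{k_2}S\xrightarrow{q_2}J\to0,
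\]
with \(\ov{b}=q_1k_2\) and \(s=q_2k_1\coim(a)\). Now \(ls=f\) is normal, and \(l\) is monic since \(cl=mj\). So \(s\) is normal, and hence so is \(q_2k_1\). This is the dinversion of \((k_2,q_1)\), so \(\ov{b}\) is normal. Moreover, the dual of Lemma~\ref{L:Basic}(iii) gives \(\Cok(\ov{b})\cong\Cok(q_2k_1)=\Cok(s)\).

By Lemma~\ref{L:Composite} for the pair \((a,g)\), the morphism \(\ov{a}\) is normal, with kernel \(\Ker(a)\to\Ker(f)\) and image \(\ker(b\ker(g))=\ker(\ov{b})\). Therefore
\[
0\to\Ker(a)\to\Ker(f)\xrightarrow{\ov{a}}\Ker(g)\xrightarrow{\ov{b}}\Ker(h)\to\Cok(s)\to0
\]
is exact. Splice this sequence with \eqref{E:Bottom}, and conclude as in the proof of Theorem~\ref{T:Snake}.
\end{proof}

\end{document}
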